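\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypo}[theorem]{Hypothesis}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cJ}{\mathcal{J}(\Sigma)}
\newcommand{\cS}{\mathcal{S}(\Sigma)}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

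\numberwithin{equation}{section}

\begin{document}

\title[The Phase Shift of Infinitely Many Solitons]{The Phase Shift of Infinitely Many
Solitons of the Toda Hierarchy on Almost Periodic Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the double commutation method to insert an arbitrary sequence of eigenvalues,
accumulating only at the essential spectrum, into a perturbation of a finite-gap Toda
background. Homogeneous spectra with infinitely many gaps are allowed as well. We compute the
resulting phase and the effect on the scattering data without any summability condition on the
eigenvalues. This leads to a trichotomy. If the Blaschke sum of the eigenvalues converges, the
phase shifts simply add up. If it diverges at some spectral bands but not at all of them, the
solution never has a right background. If it diverges at every band, then every phase shift is
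produced by a suitable choice of the norming constants.
\end{abstract}

\maketitle

\section{Introduction}

A soliton on a periodic wave acts like a dislocation: the wave has different phases on its two
sides \cite{kumi}. For the Toda hierarchy on a finite-gap background this effect was computed by
Egorova, Michor, and Teschl \cite{emt}. They showed that inserting an eigenvalue by double
commutation moves the right background along the isospectral torus by twice the Abel map of the
eigenvalue, whatever its norming constant is, and they determined the change of the scattering
data of a short range perturbation. These phase shifts enter the long-time asymptotics
\cite{kt}, \cite{krt} and the constraints on the scattering data \cite{tag}.

Much less is known for infinitely many solitons. Such solutions were constructed in \cite{gkz}
for the Korteweg--de Vries equation and in \cite{gr}, \cite{ren} for the Toda lattice. Their
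phase is understood if the eigenvalues satisfy the Blaschke condition, which for a finite-gap
spectrum $\Sigma$ reads
\be\label{blaschke}
\sum_j \dist(\lam_j,\Sigma)^{1/2}<\infty .
\ee
In this case the asymptotic theory of Peherstorfer and Yuditskii \cite{py} applies (see also
\cite{csz2}, \cite{chr}, and \cite{voyu} for scattering theory). Without \eqref{blaschke},
Remling's theorem \cite{rem} still shows that the operator approaches the isospectral torus, but
it does not tell at which point. Asymptotics for some operators outside the Szeg\H o class were
derived in \cite{csz3} from assumptions on the coefficients. We are not aware of a formula for
the phase in terms of the inserted data once \eqref{blaschke} fails.

The present paper gives such a formula. We only assume $\dist(\lam_j,\Sigma)\to0$, which is
necessary for keeping the essential spectrum. We show that near a large site $n$ the solitons
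shift the phase of the background by
\be\label{law}
\Theta(n)=\sum_j p_j(n)A(\lam_j)+o(1).
\ee
Here $A(\lam_j)$ is the shift of a single soliton, and $p_j(n)$ is the mass of the $j$th
normalized eigenfunction on $(-\infty,n]$, an explicit function of the inserted data. Using
\eqref{law} we decide when the total phase shift exists. For a finite-gap spectrum, split the sum
\eqref{blaschke} according to the band nearest to $\lam_j$.
\begin{enumerate}
\item If all these sums converge, the total shift is $\sum_jA(\lam_j)$ for all norming constants.
\item If some converge and some diverge, there is no right background for any choice of the
norming constants.
\item If all diverge, then every right background in the isospectral class occurs for suitable
norming constants. In fact, every continuum in the torus occurs as the set of limit phases.
\end{enumerate}
So the independence of the norming constants found in \cite{emt} persists precisely under the
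Blaschke condition (as soon as there is a gap). We prove all this for homogeneous spectra, and the
first moment condition of \cite{emt} is replaced by a Szeg\H o condition on the operator into which
the solitons are inserted.

The proof rests on an exact conservation law for an extension of the Abel map. It is a
step-by-step sum rule in the spirit of \cite{ks}, \cite{sz}, \cite{csz2}. The new point is that the
eigenvalues of the half-line restrictions, whose sums diverge here, are traded for the masses
$p_j(n)$. The difference turns out to be a continuous function of the operator.

Section~\ref{secth} fixes our notation for the Toda hierarchy and Section~\ref{secap} collects
what we need about the backgrounds. In Section~\ref{secdc} we carry out infinitely many double
commutation steps and find the left scattering data. Section~\ref{secst} contains our first main
result, the formula \eqref{law} together with the transmission coefficient
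(Theorem~\ref{thmmain}). The second one, the trichotomy, is proved in Section~\ref{secps}
(Theorem~\ref{thmtri}). Section~\ref{sectime} adds the time variable, and two estimates are
deferred to the appendix.

\section{The Toda hierarchy}
\label{secth}

We consider Jacobi operators
\[
Hf(n)=a(n)f(n+1)+a(n-1)f(n-1)+b(n)f(n)
\]
in $\ell^2(\Z)$ with $a(n)>0$ and $b(n)\in\R$. All of them will have norm less than some fixed
number $L$. Convergence of operators means pointwise convergence of the coefficients, which is
the same as strong convergence, and $\dist$ denotes a metric for it. The operator with
coefficients $a(\cdot+n)$, $b(\cdot+n)$ is denoted by $S^nH$, and $H_n$ is the restriction of $H$
to $\ell^2(n,\infty)$.

Let $\psi_\pm(z,n)$ be the Weyl solutions of $H\psi=z\psi$, which are square summable near
$\pm\infty$. We use the Herglotz functions
\begin{align*}
m_n(z)&=\spr{\delta_{n+1}}{(H_n-z)^{-1}\delta_{n+1}}, &
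r_n(z)&=\spr{\delta_n}{(H-z)^{-1}\delta_n},\\
M_\pm(z,n)&=\mp a(n)\frac{\psi_\pm(z,n+1)}{\psi_\pm(z,n)} .
\end{align*}
They are related by $M_+=a(n)^2m_n$ and $r_n=-(M_++M_-)^{-1}$. Both $M=M_-$ and $M=-M_+$ satisfy
\be\label{ric}
M(z,n)=z-b(n)-\frac{a(n-1)^2}{M(z,n-1)} .
\ee
Real arguments refer to boundary values from the upper half plane $\C_+$. With the Wronskian
$W(f,h)=a(n)(f(n)h(n+1)-f(n+1)h(n))$, the modulus of the reflection coefficient and the
transmission probability are
\be\label{defT}
|R|=\bigg|\frac{W(\psi_-,\overline{\psi_+})}{W(\psi_-,\psi_+)}\bigg|,\qquad
\cT=1-|R|^2=4\,|r_n|^2\im M_+\im M_- .
\ee
They are defined a.e.\ on $\R$ and do not depend on $n$.

An equation of the Toda hierarchy has the form $\dot H=[P,H]$, where $P$ is the strictly upper
minus the strictly lower triangular part of a fixed real polynomial in $H$. Bounded initial data
give a unique global bounded solution, and all $H(t)$ are unitarily equivalent. For
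$\lam\notin\sig(H)$ the equation $\dot\psi=P\psi$ transports Weyl solutions of $H(0)$ into Weyl
solutions of $H(t)$ (see \cite[Chapter~12]{tjac}). The flow commutes with $S$. It is also
continuous in our topology, since by the Arzel\`a--Ascoli theorem a bounded sequence of solutions
has convergent subsequences, and their limits are identified by uniqueness.

\section{Almost periodic backgrounds}
\label{secap}

Throughout the paper we assume

\begin{hypo}
The set $\Sigma\subset(-L,L)$ is compact and homogeneous, that is, there is $\kappa>0$ with
$|\Sigma\cap(x-r,x+r)|\ge\kappa r$ for $x\in\Sigma$ and $0<r\le\operatorname{diam}\Sigma$.
\end{hypo}

\noindent
Every finite union of nondegenerate compact intervals is of this type. Denote the bounded gaps of
$\Sigma$ by $(E_k^-,E_k^+)$, fix a point $c_k$ in each of them, and put
$\Delta(x)=\dist(x,\Sigma)$. Let $G(z,w)$ be the Green function and $\om^z$ the harmonic measure
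of $\overline\C\setminus\Sigma$. We write $g=G(\cdot,\infty)$ and $\varrho=\om^\infty$. It is known
(\cite{jm}, \cite{sy}) that $g$ is continuous and vanishes on $\Sigma$, that $\varrho$ is absolutely
continuous, and that
\be\label{widom}
\sum_k\max_{[E_k^-,E_k^+]}g<\infty .
\ee
Comparison with the convex hull of $\Sigma$ shows that the density $\varrho'$ is bounded below on
$\Sigma$. For finitely many gaps, $g(x)\asymp\Delta(x)^{1/2}$ for real $x$ near $\Sigma$.

If $\Sigma'\neq\emptyset$ is open and closed in $\Sigma$, the maximum principle gives
\be\label{comp}
\om^x(\Sigma')\asymp g(x)\ \text{ near }\Sigma\setminus\Sigma',\qquad
G(x,z)\asymp g(x)\ \text{ near }\Sigma .
\ee
Put $\om_k(z)=\om^z(\Sigma\cap(c_k,\infty))$ and $\om=(\om_k)_k$. By \eqref{comp}, the functions
$Cg\pm\om_k$ are subharmonic near $\Sigma$ for large $C$. Hence
\be\label{pot}
\begin{aligned}
\om_k(x)&=\om_k(\infty)+\int\log|x-y|\,d\nu_k(y),\\
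G(x,z)&=g(z)-\log|x-z|+\int\log|x-y|\,d\om^z(y),
\end{aligned}
\ee
where $\nu_k$ is a real measure of total mass zero with $|\nu_k|\le C_k\varrho$. The second formula
is standard, and $\om^z\le C_z\varrho$ by Harnack's inequality. For $\lam\in\R\setminus\Sigma$ we set
\[
A_k(\lam)=\om_k(\lam)-\chi_{(c_k,\infty)}(\lam),\qquad A=(A_k)_k .
\]
Then $A_k\equiv\om_k \pmod 1$, $|A_k|\le1$, and $A_k=O(g)$ near $\Sigma$.

The isospectral torus $\cJ$ consists of all $H$ with $\sig(H)\subseteq\Sigma$ which are
reflectionless on $\Sigma$, that is, $R=0$ a.e.\ on $\Sigma$. For such $H$ there is a unique
$\mu_l\in[E_l^-,E_l^+]$ with $r_0<0$ on $(E_l^-,\mu_l)$ and $r_0>0$ on $(\mu_l,E_l^+)$. We put
$\sig_l=1$ if $\mu_l\notin\Sigma$ is an eigenvalue of $H_0$, and $\sig_l=-1$ otherwise. Let $\T$ be
the product of one copy of $\R/\Z$ for each gap. Sodin and Yuditskii \cite{sy} proved that the Abel
map
\[
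\alpha_k(H)=\frac12\sum_l\sig_l\big(\om_k(\mu_l)-\om_k(E_l^-)\big)\pmod 1
\]
is a homeomorphism from $\cJ$ onto $\T$. We denote its inverse by $\alpha\mapsto H[\alpha]$. The shift
acts by $SH[\alpha]=H[\alpha-\om(\infty)]$, and each Toda flow acts by
$\alpha\mapsto\alpha+t\varpi$ with a constant vector $\varpi$ \cite{viyu}. For finitely many gaps,
$\om(\lam)$ is twice the Abel map of the point $(\lam,+)$ in these coordinates. So it is the phase
shift of \cite{emt}. The role of the theta functions is played by
\[
Y(z,\alpha)=\frac12\sum_l\Big(\log\Big|\frac{z-\mu_l}{z-E_l^-}\Big|-\sig_lG(\mu_l,z)\Big),
\qquad z\in\C\setminus[-L,L],
\]
where $(\mu_l,\sig_l)$ belong to $H[\alpha]$. This function is continuous in $\alpha$.

We say that $H$ \emph{has the phase} $\alpha(n)$ as $n\to\pm\infty$ if
$\dist(S^nH,H[\alpha(n)])\to0$. This determines $\alpha(n)$ up to $o(1)$. If the phase is
$\beta-n\om(\infty)$ with a fixed $\beta$, we call $\beta$ the right (left) \emph{background}. It
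means that the coefficients of $H-H[\beta]$ tend to zero as $n\to\pm\infty$.

\section{Commutation methods and infinite-soliton solutions}
\label{secdc}

Let $H$ satisfy $\sig_{ess}(H)\subseteq\Sigma$, and write
$\|\psi\|_n^2=\sum_{m\le n}|\psi(m)|^2$.

\begin{hypo}\label{hdc}
The points $\lam_j\in(-L,L)\setminus(\sig(H)\cup\Sigma)$, $j\in\N$, are distinct and
$\Delta(\lam_j)\to0$. With real Weyl solutions $\psi_j=\psi_-(\lam_j,\cdot)$, the numbers $\gam_j>0$
satisfy $\sum_j\gam_j\|\psi_j\|_0^2<\infty$.
\end{hypo}

\noindent
The last condition only restricts the norming constants, and we call such $\gam=(\gam_j)$
\emph{admissible}. Since the $\lam_j$ are bounded, the same sum converges for $\|\psi_j\|_n$ with
any $n$. Thus $v_n=(\sqrt{\gam_j}\,\psi_j(n))_j$ belongs to $\ell^2(\N)$, and
\[
K_n=\sum_{m\le n}v_m\otimes v_m
\]
is a nonnegative trace class operator. Put
\[
d_n^2=\frac{\det(1+K_n)}{\det(1+K_{n-1})}=1+\spr{v_n}{(1+K_{n-1})^{-1}v_n},\qquad
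u_n=d_n(1+K_n)^{-1}v_n,
\]
with $d_n>0$. Then $u_n\otimes u_n=(1+K_{n-1})^{-1}-(1+K_n)^{-1}$. We define $H_\gam$ by
\begin{gather*}
a_\gam(n)=a(n)\frac{d_{n+1}}{d_n},\qquad b_\gam(n)=b(n)+\beta_n-\beta_{n-1},\\
\beta_n=a(n)\spr{v_{n+1}}{(1+K_n)^{-1}v_n}.
\end{gather*}
For a solution of $H\psi=z\psi$, with $z$ outside the closure of $\{\lam_j\}$, let
\be\label{defU}
(U_z\psi)(n)=d_n\psi(n)-a(n)\sum_ju_n(j)\,\frac{v_{n+1}(j)\psi(n)-v_n(j)\psi(n+1)}{\lam_j-z}.
\ee
Finally, put $\varphi_j(n)=u_n(j)$ and
\be\label{defp}
p_j(n)=\sum_{m\le n}\varphi_j(m)^2=\big(K_n(1+K_n)^{-1}\big)_{jj}\le\gam_j\|\psi_j\|_n^2 .
\ee

If we keep only $\lam_1,\dots,\lam_N$, these formulas describe the result $H^N$ of $N$ double
commutation steps, and the following facts are known (\cite{gt}, \cite[Chapter~11]{tjac}). One has
$\sig(H^N)=\sig(H)\cup\{\lam_1,\dots,\lam_N\}$, and $\varphi_j^N$ is a normalized eigenfunction for
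$\lam_j$. The map $U_z^N$ takes solutions to solutions and preserves Wronskians. It takes Weyl
solutions to Weyl solutions and normalized eigenfunctions to normalized eigenfunctions. For the
limit $N\to\infty$ compare also \cite{ren}.

\begin{lemma}\label{lemdc}
Assume Hypothesis~\ref{hdc}. Then $H^N\to H_\gam$, and the following holds.
\begin{enumerate}
\item $\sig(H_\gam)\setminus\Sigma=(\sig(H)\setminus\Sigma)\cup\{\lam_j\}$. The normalized
eigenfunction for $\lam_j$ is $\varphi_j$, and $U_\lam$ maps the normalized eigenfunction for
$\lam\in\sig(H)\setminus\Sigma$ to one of $H_\gam$.
\item $U_z$ preserves Wronskians, maps Weyl solutions to Weyl solutions, and has real boundary
values a.e. In particular, $H$ and $H_\gam$ have the same $\cT$.
\item As $n\to-\infty$ we have
\begin{align*}
|a_\gam(n)-a(n)|+|b_\gam(n)-b(n)|&=O(|v_{n-1}|^2+|v_n|^2+|v_{n+1}|^2),\\
U_z\psi(n)&=\psi(n)+o(|\psi(n)|+|\psi(n+1)|),\\
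\gam_j^{-1/2}\varphi_j(n)&=\psi_j(n)+o(\|\psi_j\|_n).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $K_n^N\to K_n$ in trace norm, all quantities defined above converge as $N\to\infty$. The
$H^N$ are uniformly bounded, so $H^N\to H_\gam$ strongly, and
$\sig(H_\gam)\subseteq\Sigma\cup\sig(H)\cup\{\lam_j\}$. A small circle around $\lam_j$ stays away from
all these spectra, so the corresponding Riesz projections converge strongly. The limit is an
orthogonal projection with matrix $\varphi_j(m)\varphi_j(n)$. It is not zero by \eqref{defp}, hence
$\|\varphi_j\|=1$. The same argument applies to the old eigenvalues, because $U_\lam$ preserves
Wronskians in the limit and is therefore injective. This proves (i).

The Weyl functions of $H^N$ converge to those of $H_\gam$, so $U_z\psi_\pm$ are Weyl solutions of
$H_\gam$. In terms of the values at $n=0,1$, the map $U_z$ is a $2\times2$ matrix with constant
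determinant. Its entries are real polynomial combinations of $z$ and of sums
$\sum_jx_j(\lam_j-z)^{-1}$ with real summable $x_j$. Such sums have finite real boundary values
a.e., and (ii) follows from \eqref{defT}.

For (iii) use $0\le d_n^2-1\le|v_n|^2$, $|\beta_n|\le a(n)|v_n||v_{n+1}|$, and $|u_n|\le|v_n|$. The
last claim follows from $u_n=d_n(v_n-K_ny)$ with $y=(1+K_n)^{-1}v_n$, since
$|(K_ny)_j|\le\sqrt{\gam_j}\,\|\psi_j\|_n(\tr K_n)^{1/2}|v_n|$.
\end{proof}

\noindent
This settles the left scattering data. By (iii), $U_z$ preserves the normalization of a Jost
solution at $-\infty$. By (ii), the left reflection coefficient
$R_-=-W(\psi_+,\overline{\psi_-})/W(\psi_+,\psi_-)$ is then unchanged whenever it is defined. By (i),
the old left norming constants are unchanged too, and the new ones are the $\gam_j$ if the $\psi_j$ are
Jost solutions.

\section{Scattering theory}
\label{secst}

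Let $\cS$ be the class of all $H$ with
\[
\sig_{ess}(H)\subseteq\Sigma\qquad\text{and}\qquad\int_\Sigma\log\cT\,d\varrho>-\infty .
\]
No condition is imposed on the eigenvalues. For $\lam\in\sig(H)\setminus\Sigma$ let $\varphi_\lam$ be
the normalized eigenfunction, and define $P_\lam(n)$ by $P_\lam(0)=0$ and
$P_\lam(n)-P_\lam(n-1)=\varphi_\lam(n)^2$. Note that $\sum_\lam|P_\lam(n)|\le|n|$. We always choose the
points $c_k$ outside the spectra of the operators under consideration.

\begin{theorem}\label{thmphase}
Let $H\in\cS$. There are $\alpha_\pm\in\T$ such that $H$ has the phase
\be\label{phase}
\alpha_\pm(n)=\alpha_\pm-n\om(\infty)+\sum_\lam P_\lam(n)A(\lam)
\ee
as $n\to\pm\infty$. For $z\in\C\setminus[-L,L]$ there are constants $C_\pm(z)$ such that
\be\label{weyl}
\log|\psi_+(z,n)|=C_\pm(z)-ng(z)+Y(z,\alpha_\pm(n))+\sum_\lam P_\lam(n)G(\lam,z)+o(1)
\ee
as $n\to\pm\infty$. Moreover,
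\be\label{jump}
\alpha_{+,k}-\alpha_{-,k}\equiv\frac12\int\log\cT\,d\nu_k,\qquad
C_+(z)-C_-(z)=\frac12\int\log\cT\,d\om^z .
\ee
For $H\in\cJ$, formula \eqref{weyl} holds for all $n$ without the error term.
\end{theorem}

\noindent
We postpone the proof and first draw the conclusions for solitons. They will be inserted into an
operator satisfying

\begin{hypo}\label{hseed}
$H\in\cS$ and $\sum_{\lam\in\sig(H)\setminus\Sigma}g(\lam)<\infty$.
\end{hypo}

\noindent
This includes all $H\in\cJ$ and the short range operators of \cite{emt}. More generally, for
finitely many gaps it holds whenever $H$ is an $\ell^1$ perturbation of an element of $\cJ$ on each
half-line. Indeed, by \cite{fs} both half-line restrictions then satisfy \eqref{blaschke} and
$\log\im M_\pm\in L^1(\varrho)$. It remains to use eigenvalue interlacing, \eqref{defT}, and
$\log|r_0|\in L^1(\varrho)$ (Lemma~\ref{lemxi}).

Under Hypothesis~\ref{hseed} the sum in \eqref{phase} converges as $n\to\pm\infty$ by dominated
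convergence. So $H$ has backgrounds $\alpha^\pm$, as is known from \cite{py}.

Suppose that some operator has backgrounds $\beta^\pm$. Let $\psi^\pm_q$ be the Weyl solution $\psi_+$
of $H[\beta^\pm]$, normalized by $\psi_q^\pm(z,0)=1$. We say that the operator \emph{has a transmission
coefficient} if both limits in
\[
|T(z)|=\lim_{n\to+\infty}\Big|\frac{\psi_+(z,n)}{\psi_q^+(z,n)}\Big|\ \Big/\
\lim_{n\to-\infty}\Big|\frac{\psi_+(z,n)}{\psi_q^-(z,n)}\Big|,\qquad z\in\C\setminus[-L,L],
\]
exist in $(0,\infty)$. In the setting of \cite{emt} this is the modulus of $T_-(z)$, which determines
$T_-$ since $T_-(\infty)>0$. We can now state our first main result.

\begin{theorem}\label{thmmain}
Assume Hypotheses~\ref{hdc} and~\ref{hseed}. Then $H_\gam\in\cS$, its left background is $\alpha^-$,
and as $n\to+\infty$ it has the phase
\be\label{main}
\alpha^+-n\om(\infty)+\Theta(n),\qquad
\Theta(n)=\sum_j\big(K_n(1+K_n)^{-1}\big)_{jj}\,A(\lam_j).
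\ee
It has a transmission coefficient if and only if $\sum_jg(\lam_j)<\infty$. In this case its right
background is $\alpha^\infty=\alpha^++\sum_j\om(\lam_j)$, and
\[
|T_\gam(z)|=|T(z)|\exp\Big(Y(z,\alpha^\infty)-Y(z,\alpha^+)+\sum_jG(\lam_j,z)\Big).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lemdc}, $H_\gam$ belongs to $\cS$, has the same $\cT$ as $H$, and has the left background
$\alpha^-$. Apply Theorem~\ref{thmphase} to $H_\gam$. The new eigenvalues contribute
$\Theta(n)-\Theta(0)$ to \eqref{phase}, and $\Theta(n)\to0$ as $n\to-\infty$ by \eqref{defp}. The
contribution of the old eigenvalues has limits at $\pm\infty$, which differ by $\sum_\lam A(\lam)$. By
\eqref{jump}, the $k$th component of the phase at $+\infty$ is therefore
\[
\Big(\alpha^-_k+\frac12\int\log\cT\,d\nu_k+\sum_{\lam\in\sig(H)\setminus\Sigma}A_k(\lam)\Big)
-n\om_k(\infty)+\Theta_k(n).
\]
The same computation for $H$ shows that the bracket equals $\alpha_k^+$. This proves \eqref{main}. If
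$\sum_jg(\lam_j)<\infty$, then $\Theta(n)\to\sum_jA(\lam_j)$, which gives $\alpha^\infty$.

Now take any operator in $\cS$ with backgrounds $\beta^\pm$. Subtracting the exact form of \eqref{weyl}
for $H[\beta^\pm]$ from \eqref{weyl} yields
\[
\log\Big|\frac{\psi_+(z,n)}{\psi_q^\pm(z,n)}\Big|
=C_\pm(z)+Y(z,\beta^\pm)+\sum_\lam P_\lam(n)G(\lam,z)+o(1).
\]
The $P_\lam$ are increasing, with $P_\lam(+\infty)-P_\lam(-\infty)=1$. By \eqref{comp}, both limits are
finite if and only if $\sum_\lam g(\lam)<\infty$, and then
\[
\log|T(z)|=\frac12\int\log\cT\,d\om^z+Y(z,\beta^+)-Y(z,\beta^-)+\sum_\lam G(\lam,z).
\]
Comparing this for $H$ and $H_\gam$ finishes the proof.
\end{proof}

We turn to the proof of Theorem~\ref{thmphase}. For each $k$ choose a compact interval $I_k$ around
$c_k$ which does not meet $\sig(H)\cup\Sigma$. Let $h_k$ be a smooth function which equals $0$ to the
left and $1$ to the right of $I_k$. By a \emph{test function} we mean one of the functions $f$ in
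\be\label{test}
\begin{aligned}
f&=\om_k-h_k, & \nu&=\nu_k, & s&=\om_k(\infty)-h_k,\\
f&=G(\cdot,z), & \nu&=\om^z, & s&=g(z)-\log|\cdot-z|,
\end{aligned}
\ee
where $z\in\C\setminus[-L,L]$. In both cases $f=0$ on $\Sigma$, and by \eqref{pot} we have $f=V+s$ on
$[-L,L]$, with $V(x)=\int\log|x-y|\,d\nu(y)$. In the first case $f(\lam)=A_k(\lam)$ at all eigenvalues.

If $m$ is the Borel transform of a probability measure with compact support in $(-L,L)$, let
$\xi=\frac1\pi\arg m\in[0,1]$ be its Krein function and put
\[
\Xi_m(f)=f(L)-\int_{-L}^L\xi(x)f'(x)\,dx .
\]
The exponential representation $m(z)=(L-z)^{-1}\exp\int_{-L}^L\xi(x)(x-z)^{-1}dx$ shows
\be\label{xi}
\Xi_m\big((\cdot-z)^{-1}\big)=\frac{m'(z)}{m(z)},\qquad
\Xi_m\big(-\log|\cdot-z|\big)=\log|m(z)| .
\ee
With $\chi_n$ the projection onto $\ell^2(n,\infty)$, we introduce
\begin{gather*}
Z_n=\frac12\int\log\im M_+(y,n)\,d\nu(y),\qquad
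\Lambda_n=\tr\big(\chi_nf(H)\chi_n-f(H_n)\big),\\
D_n=\sum_{\mu\in\sig(H_n)\cap I_k}h_k(\mu).
\end{gather*}
Each of these is the corresponding quantity with index $0$ for $S^nH$. By \eqref{defT} we have
$\cT\le4\im M_+\im r_n$, and hence
\be\label{ui}
|\log\im M_+|\le\log^+\im M_++\log^+\im r_n+\log(4/\cT).
\ee
Since $\im M_+$ and $\im r_n$ have integrals at most $\pi L^2$ and $\pi$, Lemma~\ref{lemxi} shows that for
$H\in\cS$ the functions $\log\im M_+(\cdot,n)$, $n\in\Z$, are uniformly integrable with respect to
$\varrho$. In particular, $Z_n$ is finite. The next lemma is the conservation law mentioned in the
introduction.

\begin{lemma}\label{lemcons}
The trace $\Lambda_0$ exists and is a continuous function of $H$. For $H\in\cS$ and the first kind of
test function, put $\Phi_n=Z_n+D_n-\Lambda_n$. Then
\be\label{cons1}
\Phi_n+n\om_k(\infty)-\sum_\lam P_\lam(n)A_k(\lam)\pmod 1
\ee
does not depend on $n$. For the second kind the same is true of
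\be\label{cons2}
\log|\psi_+(z,n)|+ng(z)-(\Lambda_n-Z_n)-\sum_\lam P_\lam(n)G(\lam,z).
\ee
On $\cJ$ we have $\Phi_0\equiv\alpha_k+\mathrm{const}$ and $\Lambda_0-Z_0=Y(z,\alpha)+\mathrm{const}$,
respectively.
\end{lemma}

\begin{proof}
For nonreal $w$ put $y=(H_n-w)^{-1}\delta_{n+1}$. The resolvent identity gives
\be\label{rank1}
\chi_n(H-w)^{-1}\chi_n-(H_n-w)^{-1}=a(n)^2r_n(w)\,y\,y^{\top}.
\ee
This operator has the trace $\eta_n(w)=r_n(w)M_+'(w,n)$. Its trace norm is
\[
\frac{|\im M_+|}{|M_++M_-|\,|\im w|}\le\frac1{|\im w|}.
\]
By Lemma~\ref{lemhs} we can write $f(x)=\int_\C F(w)(x-w)^{-1}d^2w$ with
$\int|F(w)|\,|\im w|^{-1}d^2w<\infty$. Hence $\Lambda_n=\int F\eta_n\,d^2w$ exists, and it is continuous in
$H$ by dominated convergence.

Abbreviate $m=m_{n-1}$. Equation \eqref{ric} reads $-1/m=w-b(n)+M_+(w,n)$, so
$m'/m^2=1+M_+'(w,n)$. A diagonal entry of \eqref{rank1} gives $r_n=m+a(n-1)^2m^2r_{n-1}$. Multiplying
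these two identities we find
\[
r_n=\frac{m'}{m}+\eta_{n-1}-\eta_n .
\]
Integrate this against $F$ and use \eqref{xi}. Fubini's theorem applies because
$\int_\R|x-w|^{-2}dx=\pi/|\im w|$. Since $f$ vanishes on $\Sigma$, the result is
\[
\sum_\lam f(\lam)\varphi_\lam(n)^2=\Xi_m(V)+\Xi_m(s)+\Lambda_{n-1}-\Lambda_n .
\]
On the real line, \eqref{ric} gives $\im M_+(\cdot,n-1)=|a(n-1)m|^2\im M_+(\cdot,n)$. By
Lemma~\ref{lemxi} this implies $Z_{n-1}-Z_n=\nu(\Sigma)\log a(n-1)-\Xi_m(V)$. Thus
\be\label{step}
\sum_\lam f(\lam)\varphi_\lam(n)^2
=\Xi_m(s)+\nu(\Sigma)\log a(n-1)+(Z_n-\Lambda_n)-(Z_{n-1}-\Lambda_{n-1}).
\ee

For the first kind of test function $\nu(\Sigma)=0$. On $I_k$ the Krein function of $m$ takes the values
$0$ and $1$. It jumps up at the poles of $m$, which are the eigenvalues of $H_{n-1}$, and down at the
zeros, which are the eigenvalues of $H_n$. Integration by parts gives
$\Xi_m(h_k)\equiv D_{n-1}-D_n\pmod1$, and \eqref{cons1} follows. For the second kind $\nu(\Sigma)=1$ and
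$\Xi_m(s)=g(z)+\log|m(z)|$. Since $a(n-1)m(z)=-\psi_+(z,n)/\psi_+(z,n-1)$, we obtain \eqref{cons2}.

Finally, let $H\in\cJ$. Then $f(H)=0$, so $\Lambda_0=-\sum_{\sig_l=1}f(\mu_l)$. On $\Sigma$ we have
$\im M_+=1/(2|r_0|)$. The Krein function of $r_0$ equals $\frac12$ on $\Sigma$, $1$ on $(E_l^-,\mu_l)$, and
$0$ on $(\mu_l,E_l^+)$. Lemma~\ref{lemxi} therefore gives
\be\label{zrefl}
Z_0=\mathrm{const}+\tfrac12\Xi_{r_0}(V)=\mathrm{const}-\frac12\sum_l\big(V(\mu_l)-V(E_l^-)\big).
\ee
For the first kind, $D_0-\Lambda_0\equiv\sum_{\sig_l=1}(\om_k(\mu_l)-\om_k(E_l^-))$. Inserting \eqref{pot}
into \eqref{zrefl} now yields both formulas.
\end{proof}

\noindent
It remains to pass to the limit in $Z_n$ and $D_n$. The first step of the next proof uses the invariance
of the hyperbolic distance as in \cite{bp}, \cite{rem}. Its conclusion is an analog of Khrushchev's
theorem on Schur iterates \cite{khr}.

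\begin{lemma}\label{lemlim}
Let $H\in\cS$, $n_i\to\pm\infty$, and $S^{n_i}H\to H'$. Then $H'\in\cJ$,
$D_{n_i}\to D_0(H')\pmod1$, and
\[
Z_{n_i}\to\begin{cases}Z_0(H'), & n_i\to+\infty,\\
Z_0(H')+\frac12\int\log\cT\,d\nu, & n_i\to-\infty.\end{cases}
\]
\end{lemma}

\begin{proof}
Since $\cT>0$ a.e.\ on $\Sigma$, both half-line restrictions have absolutely continuous spectrum of full
measure in $\Sigma$. This forces $\inf a>0$ \cite{dom}, and by \cite[Theorem~1.4]{rem} $H'$ is
reflectionless on $\Sigma$. As $\sig(H')\subseteq\sig_{ess}(H)$, we have $H'\in\cJ$.

Let $n_i\to+\infty$ and put $c(w)=(w-\mathrm{i})/(w+\mathrm{i})$, so that
$c(-\overline w)=\overline{c(w)}$. The bounded analytic functions $\zeta_i=c(M_+(\cdot,n_i))$ converge
locally uniformly in $\C_+$ to the corresponding function $\zeta$ of $H'$. We claim that $\zeta_i\to\zeta$
in $L^2(\Sigma)$.

Given $\eps>0$, split $\Sigma$, up to a null set, into countably many sets $B$ on which
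$-\overline{M_+(x,0)}$ is within pseudo-hyperbolic distance $\eps$ of a constant $w_B\in\C_+$. Solve
\eqref{ric} with $M(z,0)=w_B$. For $n\ge0$ the solution is a Herglotz function of $z$. For real $z$ each
step of \eqref{ric} is an automorphism of $\C_+$, and $-\overline{M_+}$ obeys the same recursion. Hence
$\tilde\zeta_i=c(M(\cdot,n_i))$ satisfies $|\tilde\zeta_i-\overline{\zeta_i}|\le2\eps$ on $B$, and
\[
\int_B|\zeta_i-\zeta|^2dx\le
\Big|\int_B(\zeta_i-\zeta)\tilde\zeta_i\,dx\Big|+\Big|\int_B(\zeta_i-\zeta)\overline\zeta\,dx\Big|+4\eps|B| .
\]
The functions $\zeta_i-\zeta$ and $(\zeta_i-\zeta)\tilde\zeta_i$ are analytic, uniformly bounded, and tend to
zero in $\C_+$. So their boundary values tend to zero weak-$*$, and both integrals on the right vanish in
the limit. Summing over $B$ and letting $\eps\to0$ proves the claim.

Consequently $\log\im M_+(\cdot,n_i)$ converges in measure on $\Sigma$. By \eqref{ui} it converges in
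$L^1(\varrho)$, and so $Z_{n_i}\to Z_0(H')$.

Now let $n_i\to-\infty$. Reflecting the lattice interchanges $\im M_+$ and $\im M_-$ on $\R$. So
$Z^-_n=\frac12\int\log\im M_-(y,n)\,d\nu(y)$ converges along $n_i$ to its value for $H'$. By \eqref{defT} and
Lemma~\ref{lemxi},
\[
\frac12\int\log\cT\,d\nu=\nu(\Sigma)\log2+Z_n+Z_n^--\Xi_{r_n}(V).
\]
The last term converges as well, because Krein functions converge weak-$*$ and $V'\in L^1(-L,L)$. For $H'$
the left-hand side is zero, and the assertion on $Z_{n_i}$ follows.

An eigenvalue $\mu\in I_k$ of $H_n$ is a zero of the increasing function $r_n$, so there is at most one. Let
$u$ be its normalized eigenfunction, extended by zero. Then $(H-\mu)u=a(n)u(n+1)\delta_n$. Hence the
spectral measure of $m_n$ gives $\mu$ a mass of at least $L^{-2}\dist(I_k,\sig(H))^2$. These measures
converge weakly along $n_i$, so such an atom can neither vanish nor be created in the interior of $I_k$.
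Since $h_k$ is an integer at the endpoints, $D_{n_i}$ converges modulo one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmphase}]
Define $\alpha_{+,k}$ as the constant \eqref{cons1} minus the constant in
$\Phi_0\equiv\alpha_k+\mathrm{const}$, and define $\alpha_{-,k}$ by \eqref{jump}. If $n_i\to\pm\infty$ and
$S^{n_i}H\to H'$, then Lemmas~\ref{lemcons} and~\ref{lemlim} show $\alpha_\pm(n_i)\to\alpha(H')$ in every
coordinate. Every sequence has such a subsequence, so \eqref{phase} follows. In the same way \eqref{cons2}
gives \eqref{weyl} and the second formula in \eqref{jump}. For $H\in\cJ$ no limit is needed.
\end{proof}

\section{The total phase shift}
\label{secps}

We keep Hypotheses~\ref{hdc} and~\ref{hseed}, fix the $\lam_j$, and vary the norming constants. Let
\[
X=\Big\{x\in\Sigma\ \Big|\ \sum_{|\lam_j-x|<\eps}g(\lam_j)=\infty\text{ for all }\eps>0\Big\}.
\]
This set is closed, and it is empty if and only if $\sum_jg(\lam_j)<\infty$. For finitely many gaps it
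consists of the band edges at which the sum \eqref{blaschke} diverges. Let $\cC_\gam\subseteq\T$ be the set
of accumulation points of $\alpha^++\Theta(n)$ as $n\to+\infty$. By Theorem~\ref{thmmain}, $H_\gam$ has a
right background if and only if $\cC_\gam$ is a single point.

\begin{theorem}\label{thmtri}
Exactly one of the following cases occurs.
\begin{enumerate}
\item $X=\emptyset$. Then $H_\gam$ has the right background $\alpha^++\sum_j\om(\lam_j)$ for every
admissible $\gam$.
\item $X\ne\emptyset$, but $X$ misses some connected component of $\Sigma$. Then there is no admissible
$\gam$ for which $H_\gam$ has a right background.
\item $X$ meets every connected component of $\Sigma$. Then the sets $\cC_\gam$, with $\gam$ admissible, are
precisely the nonempty compact connected subsets of $\T$. In particular, every point of $\T$ is the right
background of some $H_\gam$. The $\gam_j$ can be chosen below any prescribed positive bounds.
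\end{enumerate}
\end{theorem}

\begin{proof}
Case (i) is part of Theorem~\ref{thmmain}. In all cases we have
\[
\Theta_k(n)-\Theta_k(n-1)=\sum_j\varphi_j(n)^2A_k(\lam_j)\to0,
\]
because $\sum_j\varphi_j(n)^2\le1$, $\varphi_j(n)\to0$ for each $j$, and $A_k(\lam_j)\to0$. Therefore
$\cC_\gam$ is compact and connected, and $\Theta_k(n)$ converges modulo one only if it converges in $\R$.

(ii). Since $X$ is closed, there is an interval $(c_k,c_l)$ which contains the component in question and does
not meet $X$. Here we allow $c_k=-\infty$ and $c_l=+\infty$, in which case the corresponding function $A_k$ or
$A_l$ is zero. With $\Sigma'=\Sigma\cap(c_k,c_l)$ we have
\[
A_k(\lam)-A_l(\lam)=\om^\lam(\Sigma')-\chi_{(c_k,c_l)}(\lam).
\]
By \eqref{comp} this is absolutely summable over the $\lam_j$ in $(c_k,c_l)$. Over the remaining $\lam_j$ it is
positive and has an infinite sum. Since $p_j(n)\uparrow1$, we get $\Theta_k(n)-\Theta_l(n)\to+\infty$.

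(iii). Let $\cC\subseteq\T$ be nonempty, compact, and connected. In the first two steps we reorder the $\lam_j$ so
that $\alpha^++\sum_{j\le N}A(\lam_j)$ has the accumulation set $\cC$. This is modeled on the rearrangement
theorems of Riemann and L\'evy--Steinitz (see \cite{kk}). In the third step we realize this order by norming
constants.

\emph{Step 1.} Fix finitely many gaps, with $c_{k_1}<\dots<c_{k_q}$, and put
$B=(A_{k_1},\dots,A_{k_q})$. These points cut $\R$ into intervals $J_0,\dots,J_q$. Each $J_i$ contains a
component of $\Sigma$, so $\sum_{\lam_j\in J_i}g(\lam_j)=\infty$. For a unit vector $e\in\R^q$ put $s_0=0$ and
$s_l=e_1+\dots+e_l$. Then
\[
\spr{e}{B(\lam)}=\sum_{l\ne i}(s_l-s_i)\,\om^\lam(\Sigma\cap J_l),\qquad\lam\in J_i .
\]
Choose $i=i(e)$ such that $s_i$ is minimal. Then all terms are nonnegative and
$\max_l(s_l-s_i)\ge q^{-1/2}$. By \eqref{comp} there are $c,c'>0$ and $j_0$, independent of $e$, such that
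\be\label{cone}
\spr{e}{B(\lam_j)}\ge c'g(\lam_j)\ge c|B(\lam_j)|,\qquad j\ge j_0,\quad\lam_j\in J_{i(e)} .
\ee

Suppose that finitely many indices have been used and that $y$ is the sum of their vectors $B(\lam_j)$. Let
$x\in\R^q$ and $\delta>0$ be given. As long as $|x-y|>\delta$, take $e=(x-y)/|x-y|$ and append the first unused
index $j\ge j_0$ with $\lam_j\in J_{i(e)}$ and $|B(\lam_j)|\le c\delta$. By \eqref{cone},
\[
|x-y-B(\lam_j)|^2\le|x-y|^2-c\delta|B(\lam_j)| .
\]
This procedure stops. Otherwise it would use all but finitely many indices from some $J_i$, and for these
$\sum|B(\lam_j)|=\infty$ by \eqref{cone}. The distance to $x$ decreases throughout. We apply the procedure
successively to points at most $\delta$ apart on the segment from $y$ to $x$. In this way we get within $\delta$
of $x$, while all new partial sums stay within $2\delta$ of the segment.

\emph{Step 2.} Since $\cC$ is compact and connected, there is a sequence $x_r\in\cC$ with accumulation set $\cC$
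whose consecutive distances tend to zero. At stage $r$ we first append the smallest unused index. Then we apply
Step~1 with $\delta=1/r$ to the first $r$ gaps (to all gaps, if there are fewer). As the target we take a lift of
$x_r-\alpha^+$ which is nearest to the current sum in each coordinate. Every index is eventually used. For fixed
$k$ and $r\to\infty$, the $k$th coordinate of the segment used at stage $r$ has length $o(1)$. So all partial sums
of stage $r$ are within $o(1)$ of $x_r-\alpha^+$ in $\T$. Relabeling the $\lam_j$, we obtain the desired order.

\emph{Step 3.} We choose $\gam_N$, integers $0\le n_1<n_2<\cdots$, and $\eps_N\in(0,1/N]$ inductively. Take
$\gam_N$ below the prescribed bound and so small that
\[
\gam_N\|\psi_N\|_{n_M}^2\le2^{-N}\eps_M\qquad\text{for all }M<N .
\]
Let $p_j^N$ and $K^N_n$ refer to $H^N$. Take $n_N$ and then $\eps_N$ such that
\[
\sum_{j\le N}\big(1-p_j^N(n_N)\big)\le\frac1N,\qquad
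\eps_N+2\big(\eps_N\tr K^N_{n_N}\big)^{1/2}\le\frac1{N^2}.
\]
The resulting $\gam$ is admissible and satisfies $\sum_{j>N}(K_{n_N})_{jj}\le\eps_N$. Since $K_{n_N}\ge0$, it
follows that $\|K_{n_N}-K^N_{n_N}\|\le N^{-2}$. By \eqref{defp}, $|p_j(n_N)-p_j^N(n_N)|\le N^{-2}$. As the $p_j$
are increasing, we obtain for $n_N\le n\le n_{N+1}$
\[
\sum_{j\le N}(1-p_j(n))\le\frac2N,\qquad\sum_{j>N+1}p_j(n)\le\eps_{N+1}\le\frac1N .
\]
Thus $|\Theta_k(n)-\sum_{j\le N}A_k(\lam_j)|\le3/N+|A_k(\lam_{N+1})|\to0$, and $\cC_\gam=\cC$.
\end{proof}

\begin{remark}
Let $\Sigma=[E_0,E_1]\cup[E_2,E_3]$, take $H\in\cJ$, and let $L$ be large. The eigenvalues $E_0-j^{-2}$ belong to
case (ii), so the phase winds around the circle $\T$ forever. If we add the eigenvalues $E_3+j^{-2}$, we are in
case (iii). By Lemma~\ref{lemdc}~(iii), small norming constants make $H_\gam$ short range at $-\infty$. We obtain
reflectionless operators with the same spectrum and the same left background, but with arbitrary right
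backgrounds. By Theorem~\ref{thmmain}, none of them has a transmission coefficient.
\end{remark}

\noindent
The obstruction in case (ii) is not tied to the commutation method. It gives a constraint on eigenvalues of a
different kind from those in \cite{tag}.

\begin{corollary}
Suppose that $H\in\cS$ has a left and a right background, and form $X$ from all eigenvalues of $H$ outside $\Sigma$.
Then $X$ is empty or meets every connected component of $\Sigma$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thmphase}, $\sum_\lam(P_\lam(n)-P_\lam(-n))A(\lam)$ converges in $\T$. The weights increase to one,
so the argument for case (ii) applies.
\end{proof}

\section{Time evolution}
\label{sectime}

Let $H(t)$ solve an equation of the Toda hierarchy, and assume Hypotheses~\ref{hdc} and~\ref{hseed} at $t=0$. Let
$\psi_j(n,t)$ evolve by $\dot\psi_j=P\psi_j$ and keep $\gam$ fixed.

\begin{lemma}
The sequence $\gam$ is admissible for all $t$, and $H_\gam(t)$ solves the same equation of the hierarchy.
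\end{lemma}

\begin{proof}
The restriction of $\psi_j$ to $(-\infty,0]$ solves a linear equation whose generator is the skew-adjoint
compression of $P$. The forcing term involves a fixed finite number of values of $\psi_j$. By the Jacobi equation
these are bounded by $C\|\psi_j\|_0$, uniformly in $j$ and locally uniformly in $t$. Gronwall's inequality gives
admissibility. Each $H^N(t)$ is a solution (\cite[Section~14.5]{tjac}), and $H^N(t)\to H_\gam(t)$ by
Lemma~\ref{lemdc}. The claim follows from the continuity of the flow.
\end{proof}

\noindent
Write $\varphi_j(n,t)$ and $\Theta(n,t)$ for the quantities formed at time $t$. For pure soliton solutions, the phase
formula holds uniformly in the whole $(n,t)$ plane outside the cores of the solitons.

\begin{theorem}
\begin{enumerate}
\item For every $t$, the operator $H_\gam(t)$ has the left background $\alpha^-+t\varpi$. As $n\to+\infty$ it has the
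phase $\alpha^++t\varpi-n\om(\infty)+\Theta(n,0)$. In particular, its set of limit phases is $\cC_\gam+t\varpi$.
\item Let $H(t)=H[\alpha+t\varpi]$. For every $\eps>0$ there is $\delta>0$ such that
\[
\dist\big(S^nH_\gam(t),\,H[\alpha+t\varpi-n\om(\infty)+\Theta(n,t)]\big)<\eps
\]
for all $(n,t)\in\Z\times\R$ with
$\sum_j\Delta(\lam_j)\big(\varphi_j(n,t)^2+\varphi_j(n+1,t)^2\big)<\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The time $t$ map commutes with $S$. It is uniformly continuous on the compact set formed by $\cJ$ and all
$S^nH_\gam(0)$. So (i) follows from Theorem~\ref{thmmain}.

In (ii), all $H_\gam(t)$ are reflectionless on $\Sigma$ and have the same spectrum. Letting $n\to-\infty$ in
\eqref{cons1} identifies the conserved quantity. We find for all $(n,t)$
\be\label{exact}
\Phi_n(H_\gam(t))\equiv\alpha_k+t\varpi_k-n\om_k(\infty)+\Theta_k(n,t)+\mathrm{const},
\ee
with the constant from Lemma~\ref{lemcons}.

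Suppose the claim fails along $(n_i,t_i)$ with $\delta\to0$. On $\Sigma$ we have $\im M_+=1/(2\im r_n)$, so the
Cauchy--Schwarz inequality gives $\pi a_\gam(n,t)^2\ge|\Sigma|^2/(2\pi)$. Hence we may assume
$S^{n_i}H_\gam(t_i)\to H'$. The limit is reflectionless on $\Sigma$ by the semicontinuity of $|R|$ \cite{rem2}. The
nonnegative operator $\Delta(H')$ has vanishing diagonal entries at $0$ and $1$. Since $\delta_0,\delta_1$ form a
cyclic pair, $\Delta(H')=0$, and thus $H'\in\cJ$.

The first equality in \eqref{zrefl} holds for all reflectionless operators, so $Z_0$ converges along our sequence. So
does $\Lambda_0$ by Lemma~\ref{lemcons}, and so does $D_0$ by the last paragraph of the proof of Lemma~\ref{lemlim}.
Now \eqref{exact} shows that the asserted phases converge to $\alpha(H')$, a contradiction.
\end{proof}

\appendix

\section{Two estimates}

The following two lemmas were used in Section~\ref{secst}. The first one is a version of the Helffer--Sj\"ostrand
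formula for functions which are not smooth at $\Sigma$.

\begin{lemma}\label{lemhs}
For every test function $f$ there is a function $F$ on $\C$ with
\[
f(x)=\int_\C\frac{F(w)}{x-w}\,d^2w\quad(|x|\le L),\qquad\int_\C\frac{|F(w)|}{|\im w|}\,d^2w<\infty .
\]
In particular, $f$ and $V$ are absolutely continuous.
\end{lemma}

\begin{proof}
We first show
\be\label{dini}
\int_{[-L,L]\setminus\Sigma}\frac{g(x)}{\Delta(x)}\,dx<\infty .
\ee
Let $E$ be an endpoint of a gap of length $\ell$. Let $g^*(r)$ be the maximum of $g$ on the square
$|\re w-E|\le r$, $|\im w|\le r$. Since $g(x+\mathrm{i}y)$ is even in $y$ and increases with $|y|$, this maximum is
attained on the top side. Consider harmonic measure in the upper half of the square of twice the size. Seen from that
top side, $\Sigma\cap(E-r,E+r)$ has harmonic measure at least $\theta>0$, where $\theta$ depends only on $\kappa$. Hence
$g^*(r)\le(1-\theta)g^*(2r)$ for $r\le\ell$.

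By Harnack's inequality, $g^*(\ell)$ is at most a fixed multiple of the value of $g$ at the midpoint of the gap. So on
the gap we have $g(x)\le C(\Delta(x)/\ell)^\delta\max g$, with $C,\delta>0$ independent of the gap and the maximum taken
over the gap. The same decay holds at the two outer endpoints of $\Sigma$. Now \eqref{dini} follows from \eqref{widom}.

Near $\Sigma$, one of the functions $\pm f$ is locally the restriction of a function which is positive and harmonic off
$\Sigma$. By \eqref{comp} and interior estimates,
\[
|f^{(i)}(x)|\le Cg(x)\Delta(x)^{-i},\qquad i=0,1,2 .
\]
Extend $f$ smoothly beyond $[-L,L]$ with compact support. A Whitney partition of unity on $\R\setminus\Sigma$ gives
$f=\sum_Qf_Q$. Here $f_Q\in C_c^\infty(Q)$, the intervals $Q$ have bounded overlap and length $|Q|\asymp\Delta$, and
$\|f_Q^{(i)}\|_\infty\le\eps_Q|Q|^{-i}$. By \eqref{dini} and Harnack's inequality, $\sum_Q\eps_Q<\infty$.

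Take $\vartheta\in C_c^\infty(-1,1)$ equal to one near zero, and put
\[
F_Q(x+\mathrm{i}y)=\frac1\pi\,\overline\partial\Big[\big(f_Q(x)+\mathrm{i}yf_Q'(x)\big)\vartheta(y/|Q|)\Big].
\]
The Cauchy--Pompeiu formula gives $f_Q(x)=\int F_Q(w)(x-w)^{-1}d^2w$. Direct differentiation gives
$\int|F_Q|\,|\im w|^{-1}d^2w\le C\eps_Q$. So $F=\sum_QF_Q$ has the required properties. Finally,
$\sum_Q\|f_Q'\|_1<\infty$, which shows absolute continuity.
\end{proof}

\begin{lemma}\label{lemxi}
If a family of functions $u\ge0$ is bounded in $L^1(\Sigma,dx)$, then the functions $\log^+u$ are uniformly integrable
with respect to $\varrho$. If $m$ is the Borel transform of a probability measure with compact support in $(-L,L)$, and
$\nu$ is as in \eqref{test}, then $\log|m|\in L^1(\varrho)$ and
\[
\int\log|m(y)|\,d\nu(y)=-\Xi_m(V).
\]
\end{lemma}

\begin{proof}
For $\eps>0$, formula \eqref{xi} and Fubini's theorem give
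\be\label{reg}
\int\log|m(y+\mathrm{i}\eps)|\,d\nu(y)=-\Xi_m(V_\eps),\qquad
V_\eps(x)=\int\log|x-y-\mathrm{i}\eps|\,d\nu(y).
\ee
Here $V_\eps$ is the Poisson integral of $V$. Since $V$ is absolutely continuous, $V_\eps\to V$ in $W^{1,1}(-L,L)$. So
the right-hand side of \eqref{reg} tends to $-\Xi_m(V)$ as $\eps\downarrow0$.

This also applies to $\nu=\varrho$, because then $V=g+\mathrm{const}$ is concave on each gap and hence absolutely
continuous by \eqref{widom}. Take for $m$ the Borel transform of $\varrho$. By homogeneity and the lower bound on
$\varrho'$, the function $\im m(y+\mathrm{i}\eps)$ is bounded below for $y\in\Sigma$ and small $\eps$. Since
$\pi\varrho'\le|m|$, Fatou's lemma in \eqref{reg} gives $\log^+\varrho'\in L^1(\varrho)$. Now
\[
\log^+u\le\log^+(u/\varrho')+\log^+\varrho',
\]
and $u/\varrho'$ is bounded in $L^1(\varrho)$. This proves the first claim.

For general $m$, the functions $|m|^{\pm1/2}$ are comparable to positive harmonic functions in $\C_+$. Hence
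$|m(\cdot+\mathrm{i}\eps)|^{\pm1/2}$ are bounded in $L^1(\Sigma,dx)$ for $0<\eps<1$. By the first claim,
$\log|m(\cdot+\mathrm{i}\eps)|$ is uniformly integrable with respect to $\varrho$, and we may pass to the limit on the
left-hand side of \eqref{reg}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bp} S. V. Breimesser and D. B. Pearson, \emph{Asymptotic value distribution for solutions of the
Schr\"odinger equation}, Math. Phys. Anal. Geom. \textbf{3} (2000), 385--403.

\bibitem{chr} J. S. Christiansen, \emph{Dynamics in the Szeg\H o class and polynomial asymptotics}, J. Anal. Math.
\textbf{137} (2019), 723--749.

\bibitem{csz2} J. S. Christiansen, B. Simon, and M. Zinchenko, \emph{Finite gap Jacobi matrices, II. The Szeg\H o
class}, Constr. Approx. \textbf{33} (2011), 365--403.

\bibitem{csz3} J. S. Christiansen, B. Simon, and M. Zinchenko, \emph{Finite gap Jacobi matrices, III. Beyond the
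Szeg\H o class}, Constr. Approx. \textbf{35} (2012), 259--272.

\bibitem{dom} J. Dombrowski, \emph{Quasitriangular matrices}, Proc. Amer. Math. Soc. \textbf{69} (1978), 95--96.

\bibitem{emt} I. Egorova, J. Michor, and G. Teschl, \emph{Soliton solutions of the Toda hierarchy on quasi-periodic
backgrounds revisited}, Math. Nachr. \textbf{282} (2009), 526--539.

\bibitem{fs} R. L. Frank and B. Simon, \emph{Critical Lieb--Thirring bounds in gaps and the generalized Nevai
conjecture for finite gap Jacobi matrices}, Duke Math. J. \textbf{157} (2011), 461--493.

\bibitem{gkz} F. Gesztesy, W. Karwowski, and Z. Zhao, \emph{Limits of soliton solutions}, Duke Math. J. \textbf{68}
(1992), 101--150.

\bibitem{gr} F. Gesztesy and W. Renger, \emph{New classes of Toda soliton solutions}, Comm. Math. Phys. \textbf{184}
(1997), 27--50.

\bibitem{gt} F. Gesztesy and G. Teschl, \emph{Commutation methods for Jacobi operators}, J. Differential Equations
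\textbf{128} (1996), 252--299.

\bibitem{jm} P. W. Jones and D. E. Marshall, \emph{Critical points of Green's function, harmonic measure, and the
corona problem}, Ark. Mat. \textbf{23} (1985), 281--314.

\bibitem{kk} M. I. Kadets and V. M. Kadets, \emph{Series in Banach Spaces}, Birkh\"auser, Basel, 1997.

\bibitem{kt} S. Kamvissis and G. Teschl, \emph{Long-time asymptotics of the periodic Toda lattice under short-range
perturbations}, J. Math. Phys. \textbf{53} (2012), 073706.

\bibitem{khr} S. Khrushchev, \emph{Schur's algorithm, orthogonal polynomials, and convergence of Wall's continued
fractions in $L^2(\mathbb T)$}, J. Approx. Theory \textbf{108} (2001), 161--248.

\bibitem{ks} R. Killip and B. Simon, \emph{Sum rules for Jacobi matrices and their applications to spectral theory},
Ann. of Math. \textbf{158} (2003), 253--321.

\bibitem{krt} H. Kr\"uger and G. Teschl, \emph{Stability of the periodic Toda lattice in the soliton region}, Int.
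Math. Res. Not. (2009), 3996--4031.

\bibitem{kumi} E. A. Kuznetsov and A. V. Mikhailov, \emph{Stability of stationary waves in nonlinear weakly dispersive
media}, Soviet Phys. JETP \textbf{40} (1975), 855--859.

\bibitem{py} F. Peherstorfer and P. Yuditskii, \emph{Asymptotic behavior of polynomials orthonormal on a homogeneous
set}, J. Anal. Math. \textbf{89} (2003), 113--154; addendum, arXiv:math/0611856.

\bibitem{rem} C. Remling, \emph{The absolutely continuous spectrum of Jacobi matrices}, Ann. of Math. \textbf{174}
(2011), 125--171.

\bibitem{rem2} C. Remling, \emph{Generalized reflection coefficients}, Comm. Math. Phys. \textbf{337} (2015),
1011--1026.

\bibitem{ren} W. Renger, \emph{Toda soliton limits on general backgrounds}, J. Differential Equations \textbf{151}
(1999), 191--230.

\bibitem{sz} B. Simon and A. Zlato\v s, \emph{Sum rules and the Szeg\H o condition for orthogonal polynomials on the
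real line}, Comm. Math. Phys. \textbf{242} (2003), 393--423.

\bibitem{sy} M. Sodin and P. Yuditskii, \emph{Almost periodic Jacobi matrices with homogeneous spectrum, infinite
dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions}, J. Geom. Anal. \textbf{7} (1997),
387--435.

\bibitem{tjac} G. Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, Math. Surveys Monogr.
\textbf{72}, Amer. Math. Soc., Providence, 2000.

\bibitem{tag} G. Teschl, \emph{Algebro-geometric constraints on solitons with respect to quasi-periodic backgrounds},
Bull. Lond. Math. Soc. \textbf{39} (2007), 677--684.

\bibitem{viyu} V. Vinnikov and P. Yuditskii, \emph{Functional models for almost periodic Jacobi matrices and the Toda
hierarchy}, Mat. Fiz. Anal. Geom. \textbf{9} (2002), 206--219.

\bibitem{voyu} A. Volberg and P. Yuditskii, \emph{On the inverse scattering problem for Jacobi matrices with the
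spectrum on an interval, a finite system of intervals or a Cantor set of positive length}, Comm. Math. Phys.
\textbf{226} (2002), 567--605.

\end{thebibliography}

\end{document}
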